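\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Ed}{\mathbf E}
\newcommand{\be}{\boldsymbol e}
\newcommand{\AN}{\mathfrak A_N}
\newcommand{\sA}{\mathscr A}
\newcommand{\sD}{\mathscr D}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title[Interface fluctuations in Glauber-Kawasaki dynamics]
{A short proof of the Gaussian limit for flat interfaces in
Glauber-Kawasaki dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

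\begin{document}

\begin{abstract}
Funaki, Landim and Sethuraman proved that the density fluctuations of
Glauber + Kawasaki dynamics near a flat interface converge to a
Gaussian field, driven by a Brownian motion in dimension one and by a
stochastic heat equation in dimension two. We give a short,
self-contained proof of this theorem and of the accompanying tightness
result. The Boltzmann-Gibbs principle is deduced from a single
comparison with product measures, whose error counts the close pairs
in the dual process. Neither relative entropy nor a spectral gap is
used. The Glauber rates may be of order $\delta\log N$, where the
original proof allows order $\sqrt{\log N}$.
\end{abstract}

\maketitle

\section{Introduction}

In the Glauber + Kawasaki dynamics on the discrete torus $\T^d_N$, the
contents of neighbouring sites are swapped at rate $N^2$, and each site
is filled or emptied at a rate of order $K$ which depends on its
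surroundings. For fixed $K$, De Masi, Ferrari and Lebowitz \cite{DFL}
derived the equation $\partial_t\rho=\Delta\rho-KV'(\rho)$ for the
density and described the fluctuations around it. If $V$ has two wells
of equal depth and $K=K_N$ diverges slowly, two phases form and their
boundary moves by mean curvature \cite{Bo,KS,FT}.

The fluctuations of a flat boundary were found by Funaki, Landim and
Sethuraman \cite{FLS}; see \cite{F} for the corresponding stochastic
PDE. Start the process from the product measure whose density is a
stationary profile with two layers, and magnify one layer by $\sqrt K$
in the normal direction $\vartheta$. For $K_N=O(\sqrt{\log N})$, they
show that the fluctuation field tends to
$\sqrt\varpi\,\be(\vartheta)B_t$ in $d=1$ and to
$\be(\vartheta)Z_t(\theta)$ in $d=2$. Here $\be$ is the normalized
slope of the layer, $B$ is a Brownian motion, and $Z$ solves a
stochastic heat equation.

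The main difficulty is the Boltzmann-Gibbs principle \cite{BR}, which
says that the nonlinear part of the drift disappears after integration
in time. In \cite{FLS} it is proved by the method of Jara and Menezes
\cite{JM}, as developed in \cite{JL}. This requires an entropy
production bound, a flow lemma, two rounds of integration by parts
against an inhomogeneous measure, concentration inequalities and the
Feynman-Kac formula. The recent method of Landim and Sethuraman
\cite{LS}, designed for gradient exclusion processes, also goes through
entropy, with a multi-scale analysis and a logarithmic Sobolev
inequality. To identify the limit, \cite{FLS} relies in addition on the
spectral analysis of Carr and Pego \cite{CP}, as extended in \cite{F}.

The purpose of this article is to prove the theorem without these
tools. The argument has three steps.

(1) Product measures whose densities follow the discretized
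reaction-diffusion equation almost solve the forward equation of the
process. Against a function $f$, the error comes only from the pairs of
nearby sites on which $f$ depends. Along the dual process, the time
integral of the number of such pairs has mean at most
$e^{CK}N^{-d}\log N$, as one sees by applying the generator to a Green
function.

(2) We use this comparison twice. Started from the stationary profile,
it shows that sums of centered local functions have, up to a slowly
growing factor, the size $N^{d/2}$ of sums of independent variables.
Started from an arbitrary configuration, it shows that the nonlinear
part of the drift cannot be predicted a short time ahead. The
Boltzmann-Gibbs principle follows by orthogonality.

(3) An explicit positive supersolution bounds the spectrum of the
linearized lattice operator from above. This gives a bound on the field
in terms of the $L^2$ norm of the test function. The projection onto
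$\be$ then follows from a density argument on the line, and tightness
from the Schwarz inequality.

Several ingredients are classical. The branching dual comes from
\cite{DFL}; see also \cite{DN}. Comparing the process with the
discretized equation started from the current configuration is a basic
idea of the $v$-function method \cite{DP}, but we need only a first
order estimate, and no hierarchy of correlation functions.
Interpolation between a semigroup and a deterministic flow is the usual
consistency-stability scheme; see \cite{MMM} for its use in
hydrodynamic limits. Subtracting a conditional expectation given the
past goes back to Gordin \cite{G}. The mild formulation and the
reduction to a martingale in the direction $\be$ are taken from
\cite{FLS,F}. Our contribution is the observation that the first order
estimate suffices, through step (2), and the soft treatment of the
linear problem in step (3). Apart from textbook facts, the proofs quote
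only the martingale central limit theorem and, for tightness, the
Mitoma-Fouque criterion.

The only losses are powers of $e^{K}$ and of $\log N$, so that $K_N$
may be as large as $\delta\log N$. We do not reprove the differential
inequality for the entropy \cite[Theorem 2.2]{FLS}, which holds in all
dimensions and serves there as a tool. In the regime of the fluctuation
theorem, a better bound on the entropy is a by-product of step (1); see
Remark \ref{r-ent}.

Section \ref{s2} contains the statements. Steps (1), (2) and (3) are
carried out in Sections \ref{s3}, \ref{s4} and \ref{s5}, and tightness
is proved in Section \ref{s6}. The facts needed about the stationary
profile are proved in the Appendix.

\section{Notation and results}
\label{s2}

Fix $d\in\{1,2\}$ and $T\ge1$. Let $\T^d_N=(\Z/N\Z)^d$,
$\Omega_N=\{0,1\}^{\T^d_N}$ and $\T=\R/\Z$; when $d=1$, $\T^{d-1}$ is
a point of mass one. Let $c_0\ge0$ be a function of the occupation
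variables in a fixed cube $\Lambda\ne\{0\}$ centered at the origin. We
study the Markov chain $\eta(t)$ on $\Omega_N$ with generator
\[
(L_Nf)(\eta)=N^2\sum_{x}\sum_{j=1}^d
\big[f(\eta^{x,x+e_j})-f(\eta)\big]
+K\sum_x c_0(\tau_x\eta)\big[f(\eta^x)-f(\eta)\big]
\]
and semigroup $P_t$. Here $K=K_N$, $(\tau_x\eta)_z=\eta_{x+z}$, and
$\eta^{x,y}$, $\eta^x$ are the results of a swap at $x,y$ and of a flip
at $x$. We write $\nabla_{N,j}G(x)=N[G(x+e_j)-G(x)]$ for the components
of the discrete gradient $\nabla_N$, and
$\Delta_NG(x)=N^2\sum_{|y-x|=1}[G(y)-G(x)]$.

For a profile $v\in[0,1]^{\T^d_N}$, let $\nu_v$ be the product measure
with $\nu_v\{\eta_x=1\}=v_x$. A number $\alpha\in[0,1]$ is identified
with the constant profile.

\subsection*{The model}
Set
\begin{gather*}
h_x(\eta)=(1-2\eta_x)\,c_0(\tau_x\eta),\qquad
V'(\alpha)=-E_{\nu_\alpha}[h_0],\\
\widehat c_0(\alpha)=E_{\nu_\alpha}[c_0],\qquad
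\chi(\alpha)=\alpha(1-\alpha).
\end{gather*}
We assume that the polynomial $V$ has exactly three critical points
$\rho_-<\rho_*<\rho_+$ in $[0,1]$, that
$V''(\rho_\pm)>0>V''(\rho_*)$, and that $V(\rho_-)=V(\rho_+)$. This
common value is taken to be $0$. If $d=2$, we also assume that $c_0$ is
invariant under the reflection $x_1\mapsto-x_1$.

The results of \cite{FLS} are stated for the rates
\begin{equation}
\label{rates}
c_0=1-\gamma\,\sigma_0(\sigma_{-e_1}+\sigma_{e_1})
+\gamma^2\sigma_{-e_1}\sigma_{e_1},\qquad
\sigma_x=2\eta_x-1,\quad \tfrac12<\gamma\le1 .
\end{equation}
They satisfy our assumptions, because
$V'(\alpha)=\gamma^2(2\alpha-1)^3-(2\gamma-1)(2\alpha-1)$. The
reflection symmetry serves only to obtain \eqref{cons} below. The proof
of the corresponding estimate \cite[Lemma B.4]{FLS} also uses the
symmetric form of \eqref{rates}.

\subsection*{The initial state}
Let $\rho^K\colon\R\to[0,1]$ be a $\sqrt K$-periodic solution of
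\[
\rho''=V'(\rho),\qquad \rho(0)=\rho_*,\qquad \rho'(0)<0,
\]
which takes the value $\rho_*$ exactly twice in $[0,\sqrt K)$. It
exists for large $K$ \cite{F}. Let $\phi$ be the decreasing solution of
$\phi''=V'(\phi)$ with $\phi(0)=\rho_*$ and $\phi(\pm\infty)=\rho_\mp$.
The process starts from $\nu_u$, where
\[
u_x=\rho^K(x_1\sqrt K/N),
\]
and $\E$ denotes the corresponding expectation.

\subsection*{Growth condition on $K_N$}
For a small $\delta=\delta(c_0,d,T)\in(0,1]$, we assume that
\begin{equation}
\label{growth}
K_N\to\infty,\qquad K_N\le\delta\log N\quad\text{for large }N .
\end{equation}
The conditions of \cite{FLS} force $K_N=O(\sqrt{\log N})$, and so they
imply \eqref{growth}.

Throughout, $N$ is large and $C$ denotes a constant depending only on
$c_0$, $d$ and $T$. We write
\[
\beta_N\quad\text{for any quantity of the form}\quad
e^{CK}(\log N)^C .
\]
Both $C$ and $\beta_N$ may change from line to line. Only finitely many
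of them occur, and $\delta$ is chosen so that $\beta_NN^{-1/6}\to0$ for
each one.

\subsection*{Density fluctuations}
Represent $x\in\T^d_N$ with $-N/2\le x_1<N/2$. Let
$\square_x\subset\R\times\T^{d-1}$ be the cell with center
$(x_1\sqrt K/N,x_2/N)$ and sides $\sqrt K/N$ and $1/N$; the second
coordinate is absent if $d=1$. For $G\colon\T^d_N\to\R$, let
\[
X^N_t(G)=\frac1{N^{d/2}K^{1/4}}\sum_xG(x)\,[\eta_x(t)-u_x].
\]
For $F\in\sD=C^\infty_c(\R\times\T^{d-1})$, let $\widehat F(x)$ be the
average of $F$ over $\square_x$, and put
$X^N_t(F)=X^N_t(\widehat F)$. This is the field of \cite{FLS}.

Let $S_t=e^{t\Delta}$ be the heat semigroup on $\T^{d-1}$, let
$\be=\phi'/\|\phi'\|_{L^2(\R)}$, and set
\[
\lan F\ran(\theta)=\int_\R F(\vartheta,\theta)\,\be(\vartheta)\,
d\vartheta,\qquad
\varpi=\int_\R\big\{2\chi(\phi)\,(\be')^2+\widehat c_0(\phi)\,\be^2
\big\}\,d\vartheta .
\]
The next two statements contain Theorems 2.4 and 2.5 of \cite{FLS}.

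\begin{theorem}
\label{t1}
Assume \eqref{growth}. For all $t_1,\dots,t_p\in[0,T]$ and
$F_1,\dots,F_p\in\sD$, the vector $(X^N_{t_i}(F_i))_{i\le p}$ converges
in law to $(X_{t_i}(F_i))_{i\le p}$, where $X$ is the centered Gaussian
field with
\[
\operatorname{Cov}\big(X_t(F),X_s(H)\big)
=\varpi\int_0^{s\wedge t}dr\int_{\T^{d-1}}
S_{t-r}\lan F\ran\;S_{s-r}\lan H\ran\,d\theta .
\]
\end{theorem}

In terms of a white noise $\xi$ on $[0,T]\times\T^{d-1}$,
\begin{equation}
\label{limit}
X_t(F)=\sqrt\varpi\,\xi(J^{t,F}),\qquad\text{where}\quad
J^{t,F}_s=\mathbf 1\{s\le t\}\,S_{t-s}\lan F\ran .
\end{equation}
Thus $X_t=\sqrt\varpi\,\be\,B_t$ if $d=1$. If $d=2$, then
$X_t=\be\,Z_t$, where $\partial_tZ=\Delta Z+\sqrt\varpi\,\xi$ and
$Z_0=0$.

\begin{theorem}
\label{t2}
Assume \eqref{growth}. The laws of the processes $\int_0^tX^N_s\,ds$
are tight on $C([0,T],\sD')$, and their finite-dimensional
distributions converge to those of $\int_0^tX_s\,ds$.
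\end{theorem}

\section{Comparison with product measures}
\label{s3}

We extend each $f\colon\Omega_N\to\R$ to profiles by
$f(v)=E_{\nu_v}[f]$. The extension is affine in each coordinate $v_x$,
and $\partial_x$ denotes the derivative in that coordinate. Note that
$(P_tf)(v)$ is the mean of $f(\eta(t))$ when $\eta(0)$ has law $\nu_v$.
The extension of the drift $L_N\eta_x$ is
\[
b_x(v)=(\Delta_Nv)(x)+Kh_x(v).
\]
The profile $u$ is almost a zero of the vector field $b$: by Lemma
\ref{l-cons},
\begin{equation}
\label{cons}
\|\nabla_Nu\|_\infty\le C\sqrt K,\qquad
\|b(u)\|_\infty\le CK^2N^{-d}.
\end{equation}

For $D\subset\T^d_N$, let $n(D)$ be the number of \emph{close pairs} in
$D$, that is, of ordered pairs of distinct sites $x,y\in D$ with
$y-x\in\Lambda$. Up to Proposition \ref{p-comp}, $f$ denotes a function
with $|f|\le1$ which depends only on the sites of $D$.

\begin{lemma}
\label{l-gen}
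For every profile $v$,
\[
\Big|(L_Nf)(v)-\sum_xb_x(v)\,\partial_xf(v)\Big|
\le C\big(K+\|\nabla_Nv\|^2_\infty\big)\,n(D).
\]
\end{lemma}

\begin{proof}
The extension of $\eta\mapsto f(\eta^{x,y})-f(\eta)$ is
\[
f(v^{x,y})-f(v)=(v_y-v_x)(\partial_xf-\partial_yf)(v)
-(v_y-v_x)^2\,\partial_x\partial_yf(v).
\]
Multiply by $N^2$ and sum over the bonds. The first terms add up to
$\sum_x(\Delta_Nv)(x)\,\partial_xf(v)$. In the second terms,
$|\partial_x\partial_yf|\le4$, and this derivative vanishes unless
$x,y\in D$.

For the flips, $c_0(\tau_x\eta)[f(\eta^x)-f(\eta)]
=h_x(\eta)\,\partial_xf(\eta)$, which vanishes if $x\notin D$. If
$x\in D$ is in no close pair, the two factors depend on disjoint sets
of sites, so that the mean of the product is $h_x(v)\,\partial_xf(v)$.
At most $n(D)$ sites remain, and each gives an error of at most $CK$.
\end{proof}

To apply this lemma to $P_tf$, we construct the process from random
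maps of $\Omega_N$. Each bond is swapped at rate $N^2$. At each site
$x$, at rate $K\|c_0\|_\infty$, we draw $U$ uniformly from
$[0,\|c_0\|_\infty]$ and apply the map which flips $\eta_x$ if
$U<c_0(\tau_x\eta)$. Let $\Theta_1,\dots,\Theta_m$ be the maps drawn up
to time $t$, and let $\Ed$ be the expectation over them. Given $m$,
they are independent and identically distributed, so their order may be
reversed:
\[
P_tf=\Ed[f_t],\qquad f_t=f\circ\Theta_1\circ\dots\circ\Theta_m .
\]
By induction on $m$, the function $f_t$ is bounded by $1$ and depends
only on the sites of the \emph{dual process} $D_t$, defined as follows.
It starts from $D_0=D$. A swap acts on it by the corresponding
transposition of sites. An attempted flip at $x$ adds $x+\Lambda$ to it
if it contains $x$, and otherwise has no effect.

\begin{lemma}
\label{l-dual}
We have $\Ed|D_t|^2\le e^{CKt}|D|^2$ for all $t\ge0$, and
\[
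\int_0^T\Ed[n(D_t)]\,dt\le\beta_N\,N^{-d}\,|D|^2 .
\]
\end{lemma}

\begin{proof}
Additions occur at rate $K\|c_0\|_\infty|D_t|$, and each raises
$|D_t|^2$ by at most $C|D_t|$. This gives the first bound.

Let $p_s$ be the kernel of $e^{s\Delta_N}$ and
$g=\int_0^\infty e^{-s}p_s\,ds$, so that
$\Delta_Ng=g-\mathbf 1_{\{0\}}$. By Fourier series, and since $d\le2$,
\begin{equation}
\label{green}
0\le g\le g(0)\le\frac C{N^d}\sum_{k\in\Z^d,\,|k|\le N}\frac1{1+|k|^2}
\le\frac{C\log N}{N^d}.
\end{equation}
Let $\Psi(D)=\sum_{x\ne y\in D}g(x-y)$. Under the swaps, the drift of
the term $g(x-y)$ is $2\Delta_Ng(x-y)=2g(x-y)$ if $x,y$ are not
neighbours. If they are, the two jumps of $x-y$ to $0$ are replaced by
a change of sign, which leaves $g$ unchanged. This lowers the drift by
\[
2N^2[g(0)-g(e_1)]=-\frac{\Delta_Ng(0)}d=\frac{1-g(0)}d\ge\frac14 .
\]
An addition raises $\Psi$ by at most $Cg(0)|D|$. Hence the total drift
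of $\Psi$ is at most $CKg(0)|D|^2-n_1(D)/4$, where $n_1(D)$ counts the
ordered pairs of neighbours in $D$. As $0\le\Psi(D)\le g(0)|D|^2$,
Dynkin's formula and the first bound yield
\[
\int_0^{T+1}\Ed[n_1(D_t)]\,dt\le e^{CK}g(0)\,|D|^2 .
\]
Finally, in a time interval of length $N^{-2}$, the swaps carry a given
close pair to a pair of neighbours with probability at least $1/C$.
They send distinct pairs to distinct pairs, and additions only enlarge
the set. Therefore $\Ed[n(D_t)]\le C\,\Ed[n_1(D_{t+N^{-2}})]$.
\end{proof}

\begin{proposition}
\label{p-comp}
For every continuously differentiable path of profiles
$(v(s):0\le s\le t)$,
\begin{align*}
\big|(P_tf)(v(0))-f(v(t))\big|
&\le C\int_0^t\big(K+\|\nabla_Nv(s)\|_\infty^2\big)\,
\Ed[n(D_{t-s})]\,ds\\
&\quad+2\int_0^t\|\dot v(s)-b(v(s))\|_\infty\,\Ed|D_{t-s}|\,ds .
\end{align*}
\end{proposition}

\begin{proof}
We have
\[
\frac d{ds}(P_{t-s}f)(v(s))
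=\Ed\Big[\sum_x\dot v_x(s)\,\partial_xf_{t-s}(v(s))
-(L_Nf_{t-s})(v(s))\Big].
\]
Apply Lemma \ref{l-gen} to $f_{t-s}$, use
$\sum_x|\partial_xf_{t-s}|\le2|D_{t-s}|$, and integrate.
\end{proof}

We first use the constant path $v(s)=u$. By \eqref{cons} and Lemma
\ref{l-dual},
\begin{equation}
\label{mean}
\big|\E[f(\eta(t))]-f(u)\big|\le\beta_N\,N^{-d}\,|D|^2,\qquad t\le T .
\end{equation}

\begin{corollary}
\label{c-var}
Let $\varphi_x$, $x\in\T^d_N$, be functions on $\Omega_N$ such that
$|\varphi_x|\le C$, $\varphi_x(u)=0$, and $\varphi_x$ depends only on
the sites of $x+\Lambda$. For all $G\colon\T^d_N\to\R$ and $t\le T$,
\[
\E\Big[\Big(\sum_xG(x)\,\varphi_x(\eta(t))\Big)^2\Big]
\le\beta_N\sum_xG(x)^2 .
\]
\end{corollary}

\begin{proof}
If $x+\Lambda$ and $y+\Lambda$ are disjoint, $\varphi_x\varphi_y$ has
mean zero under $\nu_u$, and \eqref{mean} bounds its mean at time $t$
by $\beta_NN^{-d}$ in absolute value. For each $x$, there are at most
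$C$ other sites $y$. Thus
$\sum_y|\E[(\varphi_x\varphi_y)(\eta(t))]|\le\beta_N$. Expand the
square and use $2|G(x)G(y)|\le G(x)^2+G(y)^2$.
\end{proof}

\begin{remark}
\label{r-ent}
This remark is not used later. If $0<\rho_-<\rho_+<1$, the entropy of
the law of $\eta(t)$ relative to $\nu_u$ is at most $\beta_N$ for
$t\le T$, while the bound in \cite[Corollary 2.3]{FLS} contains a power
of $N$. Indeed, by Yau's inequality \cite[Appendix A]{JM}, the
derivative of the entropy is at most $\E[(L_N^*\mathbf 1)(\eta(t))]$,
the adjoint being taken in $L^2(\nu_u)$. In the orthogonal basis
$\omega_D=\prod_{x\in D}(\eta_x-u_x)$, the coefficients of
$L^*_N\mathbf 1$ are $(L_N\omega_D)(u)/\prod_{x\in D}\chi(u_x)$. They
vanish unless $D$ is a nonempty subset of a translate of $\Lambda$, and
they are $O(K)$ by Lemma \ref{l-gen} and \eqref{cons}. Now apply
\eqref{mean} to these $O(N^d)$ terms.
\end{remark}

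\section{Boltzmann-Gibbs principle}
\label{s4}

The nonlinear part of the Glauber drift is the Taylor remainder
\[
\Xi_x(v)=h_x(v)-h_x(u)-\sum_y\partial_yh_x(u)\,(v_y-u_y).
\]
It is affine in each coordinate, so it is the extension of its
restriction to $\Omega_N$. It satisfies the hypotheses of Corollary
\ref{c-var}. Moreover, with $|w|_2^2=\sum_xw_x^2$,
\begin{equation}
\label{quad}
\sum_x|\Xi_x(v)|\le C\,|v-u|_2^2 .
\end{equation}

\begin{theorem}[Boltzmann-Gibbs principle]
\label{t-BG}
For all $t\le T$ and all measurable
$G\colon[0,t]\times\T^d_N\to[-1,1]$,
\[
\E\,\Big|\int_0^t\sum_xG_s(x)\,\Xi_x(\eta(s))\,ds\Big|
\le\beta_N\,N^{d/3}.
\]
\end{theorem}

The proof rests on the second use of Proposition \ref{p-comp}.

\begin{lemma}
\label{l-relax}
For all $t\le T$,
\[
\int_0^1\E\Big[\sum_x\big|(P_s\Xi_x)(\eta(t))\big|\Big]\,ds
\le\beta_N .
\]
\end{lemma}

\begin{proof}
Fix $\eta\in\Omega_N$, and let $v$ solve $\dot v=b(v)$ with
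$v(0)=\eta$. The solution stays in the cube $[0,1]^{\T^d_N}$, because
$b_x\ge0$ on the face $v_x=0$ and $b_x\le0$ on the face $v_x=1$. By
Duhamel's formula,
\[
v(s)=p_s*\eta+K\int_0^sp_{s-r}*h(v(r))\,dr .
\]
The kernel $p_s$ is a product of periodizations of the law of a simple
random walk on $\Z$, which is unimodal and bounded by $C/(N\sqrt s)$.
Hence $\sum_y|\nabla_Np_s(y)|\le Cs^{-1/2}$, and
\[
\|\nabla_Nv(s)\|_\infty\le C\min\{N,\,s^{-1/2}+K\},\qquad s\le1 .
\]
It follows that
$\int_0^1(K+\|\nabla_Nv(s)\|^2_\infty)\,ds\le\beta_N$. Apply
Proposition \ref{p-comp} along $v$ with $D=x+\Lambda$, and integrate
over the final time. By Fubini's theorem and Lemma \ref{l-dual},
\begin{equation}
\label{restart}
\int_0^1\big|(P_s\Xi_x)(\eta)-\Xi_x(v(s))\big|\,ds
\le\beta_N\int_0^1\Ed[n(D_s)]\,ds\le\beta_NN^{-d}.
\end{equation}

The difference $w=v-u$ solves $\dot w=\Delta_Nw+K[h(v)-h(u)]+b(u)$.
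Here $|h(v)-h(u)|_2\le C|w|_2$, and $|b(u)|_2\le1$ by \eqref{cons}.
Thus, for $s\le1$,
\[
|w(s)|_2\le1+|p_s*(\eta-u)|_2+CK\int_0^s|w(r)|_2\,dr .
\]
Gronwall's inequality, \eqref{quad} and \eqref{restart} now give
\[
\int_0^1\sum_x|(P_s\Xi_x)(\eta)|\,ds
\le\beta_N\Big\{1+\int_0^1|p_s*(\eta-u)|^2_2\,ds\Big\}.
\]
Put $\eta=\eta(t)$. By Corollary \ref{c-var} with
$\varphi_y=\eta_y-u_y$, the mean of the last integral is at most
$\beta_NN^d\int_0^1p_{2s}(0)\,ds\le\beta_NN^dg(0)$. We conclude by
\eqref{green}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-BG}]
Let $W_s=\sum_xG_s(x)\,\Xi_x(\eta(s))$ and $0<a\le1$. For $s\ge a$, let
$W^a_s$ be the conditional expectation of $W_s$ given the process up to
time $s-a$, that is,
\[
W^a_s=\sum_xG_s(x)\,(P_a\Xi_x)(\eta(s-a)).
\]
For $s<a$, let $W^a_s=0$. The variables $W_s-W_s^a$ and $W_r-W^a_r$ are
orthogonal when $|s-r|\ge a$. By Corollary \ref{c-var},
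$\E[(W_s-W_s^a)^2]\le\E[W_s^2]\le\beta_NN^d$. Hence
$\int_0^t(W_s-W^a_s)\,ds$ has second moment at most $2aT\beta_NN^d$,
and
\[
\E\,\Big|\int_0^tW_s\,ds\Big|\le\beta_N\sqrt{aN^d}
+\int_0^T\E\Big[\sum_x\big|(P_a\Xi_x)(\eta(s))\big|\Big]\,ds .
\]
Average this inequality over $a\in(0,N^{-d/3})$. By Lemma
\ref{l-relax}, both terms are then at most $\beta_NN^{d/3}$.
\end{proof}

\section{Proof of Theorem \ref{t1}}
\label{s5}

We identify $G\colon\T^d_N\to\R$ with the step function on
$\R\times\T^{d-1}$ which equals $G(x)$ on $\square_x$ and vanishes
outside the cells. Let $\|\cdot\|$ be the norm of
$L^2=L^2(\R\times\T^{d-1})$. Then
$\|G\|^2=\sqrt KN^{-d}\sum_xG(x)^2$, so that
$\|G\|\le K^{1/4}\|G\|_\infty$. Set
\[
\|G\|_*^2=\|G\|^2+K^{-1}\|\nabla_NG\|^2 .
\]
The linearized operators on the lattice and on the line are
\[
\AN=\Delta_N-KV''(u),\qquad \sA=\partial_\vartheta^2-V''(\phi).
\]
The following deterministic facts are proved in the Appendix.

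\begin{proposition}
\label{p-op}
For large $N$, the following statements hold.
\begin{enumerate}
\item[(a)] The eigenvalues of the symmetric matrix $\AN$ are at most
$1$.
\item[(b)] There are functions $\be_N$ on $\T^d_N$, depending only on
$x_1$, with $\|\AN\be_N\|_\infty\le1/K$, such that $\be_N$ and
$K^{-1/2}\nabla_{N,1}\be_N$ are uniformly bounded and converge in $L^2$
to $\be$ and $\be'$, respectively.
\item[(c)] For every $F\in\sD$, the function $F-\be\lan F\ran$ lies in
the $L^2$ closure of $\{\sA H:H\in\sD\}$.
\end{enumerate}
\end{proposition}

For a bounded measurable $G\colon[0,T]\times\T^d_N\to\R$, consider the
martingale
\[
M^N_t(G)=\frac1{N^{d/2}K^{1/4}}\sum_x\int_0^tG_s(x)\,
\big\{d\eta_x(s)-b_x(\eta(s))\,ds\big\}.
\]
Its predictable quadratic variation is
$\int_0^t\Gamma(G_s,\eta(s))\,ds$, where
\[
\Gamma(G,\eta)=\frac{\sqrt K}{N^d}\sum_x\Big\{\frac1K\sum_{j=1}^d
[\nabla_{N,j}G(x)]^2(\eta_{x+e_j}-\eta_x)^2
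+G(x)^2c_0(\tau_x\eta)\Big\}.
\]
From this formula, and since $\nu_u$ is a product measure,
\begin{equation}
\label{second}
\E[M^N_t(G)^2]\le C\int_0^t\|G_s\|_*^2\,ds,\qquad
\E[X^N_0(G_0)^2]\le\frac{\|G_0\|^2}K .
\end{equation}

\begin{lemma}
\label{l-lin}
Let $t\le T$, and let $G_s$ be continuously differentiable in
$s\in[0,t]$. Then
\[
X^N_t(G_t)=X^N_0(G_0)+\int_0^tX^N_s\big((\partial_s+\AN)G_s\big)\,ds
+M^N_t(G)+R_t,
\]
where $\E|R_t|\le\beta_NN^{-1/6}\big\{\sup_s\|G_s\|_\infty
+\int_0^t\|G_s\|_*\,ds\big\}$.
\end{lemma}

\begin{proof}
Integrate by parts in time in the definition of $M^N_t(G)$. With
$\omega=\eta-u$, write
\[
b_x(\eta)=b_x(u)+K\,\Xi_x(\eta)+(\Delta_N\omega)(x)
+K\sum_y\partial_yh_x(u)\,\omega_y .
\]
By \eqref{cons} and Theorem \ref{t-BG}, the first two terms contribute
at most $\beta_NN^{-d/6}\sup_s\|G_s\|_\infty$ in $L^1$. By translation
invariance, $\sum_x\partial_yh_x(\alpha)=\sum_z\partial_zh_0(\alpha)
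=-V''(\alpha)$ for a constant profile $\alpha$. Therefore the last two
terms contribute $\int_0^tX^N_s(\AN G_s+\widetilde G_s)\,ds$, where
\[
\widetilde G(y)=K\sum_{x\in y+\Lambda}\big\{\partial_yh_x(u)\,G(x)
-\partial_yh_x(\alpha)\big|_{\alpha=u_y}\,G(y)\big\}.
\]
By the first bound in \eqref{cons},
$\|\widetilde G\|\le CK^{3/2}N^{-1}\|G\|_*$. Corollary \ref{c-var}
gives $\E|X^N_s(\widetilde G_s)|\le\beta_NN^{-1}\|G_s\|_*$.
\end{proof}

The next estimate has no factor $\beta_N$ in its main term.

\begin{lemma}
\label{l-apriori}
For all $G\colon\T^d_N\to\R$ and $t\le T$, we have
$X^N_t(G)=Y_t+R_t$, where $\E|R_t|\le\beta_NN^{-1/6}\|G\|_\infty$ and
\[
\E[Y_t^2]\le C\Big\{\frac{\|G\|^2}K
+\int_0^T\|e^{s\AN}G\|^2\,ds\Big\}\le C\,\|G\|^2 .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{l-lin} to $G_s=e^{(t-s)\AN}G$, and let
$Y_t=X^N_0(G_0)+M^N_t(G_\cdot)$. We have
$\|G_s\|_\infty\le e^{CK}\|G\|_\infty$ by the maximum principle, and
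$\|G_s\|\le e^T\|G\|$ by Proposition \ref{p-op}(a). A summation by
parts gives
\[
\frac12\,\frac d{ds}\|G_s\|^2\ge\|\nabla_NG_s\|^2-CK\|G_s\|^2 .
\]
Hence $\int_0^t\|G_s\|^2_*\,ds\le K^{-1}\|G\|^2
+C\int_0^t\|G_s\|^2\,ds$. Both claims follow, the second one by
\eqref{second}.
\end{proof}

For $J\colon[0,T]\times\T^{d-1}\to\R$, we write $\be_NJ$ for the
function $(s,x)\mapsto\be_N(x)J_s(x_2/N)$. Recall the definition
\eqref{limit} of $J^{t,F}$.

\begin{lemma}
\label{l-proj}
For all $F\in\sD$ and $t\le T$,
\[
\lim_{N\to\infty}\E\big|X^N_t(F)-M^N_T(\be_NJ^{t,F})\big|=0 .
\]
\end{lemma}

\begin{proof}
Let $G=\be_NJ^{t,F}$. We first replace $F$ by $G_t$. Fix $H\in\sD$, and
let $H_N=K^{-1}\AN\widehat H$. As $\rho^K\to\phi$ locally uniformly
(Lemma \ref{l-ode}), the functions $H_N$ are uniformly bounded and
converge to $\sA H$ in $L^2$. For $\lambda\le1$ and $0<s\le T$, we have
$|\lambda|e^{s\lambda}\le C/s$. Thus, by Proposition \ref{p-op}(a),
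\[
\|e^{s\AN}H_N\|\le C\min\Big\{\|H_N\|,\ \frac{\|H\|}{Ks}\Big\},
\]
and Lemma \ref{l-apriori} shows that $\E|X^N_t(H_N)|\to0$. The same
lemma, applied to $\widehat F-G_t-H_N$, then gives
\[
\limsup_{N\to\infty}\E\big|X^N_t(F)-X^N_t(G_t)\big|
\le C\,\big\|F-\be\lan F\ran-\sA H\big\| .
\]
By Proposition \ref{p-op}(c), the infimum over $H$ of the right-hand
side is zero.

Now apply Lemma \ref{l-lin} to $G$ on $[0,t]$. By Proposition
\ref{p-op}(b), $\|G_s\|_\infty$ and $\|G_s\|_*$ are bounded uniformly
in $s$ and $N$. Hence $R_t$ and, by \eqref{second}, $X^N_0(G_0)$ tend
to $0$ in $L^1$. The function
\[
(\partial_s+\AN)G_s=(\AN\be_N)\,J^{t,F}_s
+\be_N\,(\Delta_N-\Delta)J^{t,F}_s
\]
is uniformly $O(1/K)$, so its $L^2$ norm is $O(K^{-3/4})$. By Lemma
\ref{l-apriori}, the time integral also tends to $0$ in $L^1$. The only
term left is $M^N_t(G)=M^N_T(G)$.
\end{proof}

\begin{lemma}
\label{l-clt}
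Let $J\colon[0,T]\times\T^{d-1}\to\R$ be bounded, measurable, and
Lipschitz in $\theta$ uniformly in time. Then $M^N_T(\be_NJ)$ converges
in law to $\sqrt\varpi\,\xi(J)$. The convergence is joint for any
finite family of such functions.
\end{lemma}

\begin{proof}
By linearity and the Cram\'er-Wold device, it is enough to treat one
$J$. Let $G=\be_NJ$. The functions $G_s$ and $K^{-1/2}\nabla_NG_s$ are
uniformly bounded. By Corollary \ref{c-var},
$\Gamma(G_s,\eta(s))-E_{\nu_u}[\Gamma(G_s,\cdot)]$ has second moment
$O(\beta_NN^{-d})$, uniformly in $s$.

By Proposition \ref{p-op}(b), we have $G_s\to\be J_s$ and
$K^{-1/2}\nabla_{N,1}G_s\to\be'J_s$ in $L^2$, while
$K^{-1/2}\nabla_{N,2}G_s\to0$ in $L^2$ if $d=2$. The means under
$\nu_u$ of $(\eta_{x+e_j}-\eta_x)^2$ and $c_0(\tau_x\eta)$, seen as
step functions, converge boundedly and pointwise to $2\chi(\phi)$ and
$\widehat c_0(\phi)$. Consequently, for each $t\le T$,
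\[
\int_0^t\Gamma(G_s,\eta(s))\,ds\longrightarrow
\sigma^2(t):=\varpi\int_0^t\int_{\T^{d-1}}J_s^2\,d\theta\,ds
\quad\text{in }L^1 .
\]
The jumps of $M^N(G)$ are $O(N^{-d/2})$.

The result now follows from the martingale central limit theorem
\cite[Theorem 7.1.4]{EK}, in the following form. Suppose that
martingales starting at $0$ have jumps bounded by constants tending to
$0$, and that their predictable quadratic variations are continuous and
converge in probability, at each time $t$, to a deterministic
continuous function $\sigma^2(t)$. Then their values at time $T$
converge in law to a centered Gaussian of variance $\sigma^2(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Combine Lemma \ref{l-proj} with Lemma \ref{l-clt} for the functions
$J^{t_i,F_i}$, and recall \eqref{limit}.
\end{proof}

\section{Proof of Theorem \ref{t2}}
\label{s6}

By Fouque's extension of Mitoma's criterion
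\cite[Th\'eor\`eme IV.1]{Fou}, a sequence of laws on $C([0,T],\sD')$ is
tight if, for each $F\in\sD$, its images under evaluation at $F$ are
tight on $C([0,T],\R)$.

\begin{proof}[Proof of Theorem \ref{t2}]
Fix $F\in\sD$ and write $X^N_r(F)=Y_r+R_r$ as in Lemma
\ref{l-apriori}. By their construction, both terms are measurable
processes. By the Schwarz inequality,
\begin{align*}
\E\Big[\sup_{|t-s|\le a}\Big|\int_s^tX^N_r(F)\,dr\Big|\Big]
&\le\Big(a\int_0^T\E[Y_r^2]\,dr\Big)^{1/2}+\int_0^T\E|R_r|\,dr\\
&\le C\sqrt a\,\|F\|+\beta_NN^{-1/6}\|F\|_\infty .
\end{align*}
This vanishes as $N\to\infty$ and then $a\to0$. The integrated
processes start at $0$, so they are tight.

The expectation in Lemma \ref{l-proj} is bounded uniformly in $t$ and
$N$, by Lemma \ref{l-apriori} and \eqref{second}. By dominated
convergence and Fubini's theorem,
$\int_0^tX^N_r(F)\,dr-M^N_T(\be_NJ)\to0$ in $L^1$, where
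$J=\int_0^tJ^{r,F}\,dr$. Lemma \ref{l-clt} and \eqref{limit} identify
the limit of the finite-dimensional distributions.
\end{proof}

\appendix

\section{The stationary profile}

Write $\rho=\rho^K$, and let $q=\sqrt{2V}$ on $[\rho_-,\rho_+]$ and
$q_*=q(\rho_*)$. The only zeros of $V$ in $[0,1]$ are the double zeros
$\rho_\pm$, so $q$ is smooth up to the endpoints. We have
\[
V'=qq',\qquad V''=(q')^2+qq'',\qquad\phi'=-q(\phi).
\]

\begin{lemma}
\label{l-ode}
The function $\rho$ takes values in $(\rho_-,\rho_+)$, and
\begin{equation}
\label{energy}
(\rho')^2=q(\rho)^2-\epsilon^2\qquad\text{with}\quad
0<\epsilon\le Ce^{-\sqrt K/C}.
\end{equation}
Each derivative of $\rho$ is bounded uniformly in $K$, and
$(\rho,\rho')\to(\phi,\phi')$ locally uniformly as $K\to\infty$.
\end{lemma}

\begin{proof}
The quantity $2V(\rho)-(\rho')^2$ is constant, equal to
$2V(\max\rho)$. It is positive, since otherwise $\rho$ would pass
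through an equilibrium and be constant. Call it $\epsilon^2$. In
particular, $\rho$ never reaches $\rho_\pm$. In one period, $\rho$
crosses the interval $\{q>\epsilon\}$ once in each direction.

The only zero of $q'$ is $\rho_*$, and it is simple. Hence
$|q'|\ge\sqrt{q_*-q}/C$. Substituting $z=q(\alpha)$ on each side of
$\rho_*$, we get
\[
\sqrt K=2\int_{\{q>\epsilon\}}
\frac{d\alpha}{\sqrt{q(\alpha)^2-\epsilon^2}}
\le C\int_\epsilon^{q_*}\frac{dz}{\sqrt{(z^2-\epsilon^2)(q_*-z)}}
\le C\log\frac{2q_*}\epsilon .
\]
For the last step, the integral is at most $\pi/\sqrt{2\epsilon}$,
which suffices if $\epsilon\ge q_*/4$; otherwise split it at $q_*/2$.
This proves \eqref{energy}.

The bounds on the derivatives follow from \eqref{energy} and
$\rho''=V'(\rho)$. The convergence follows from continuous dependence
on the initial data, as $\rho'(0)\to-q_*=\phi'(0)$.
\end{proof}

\begin{lemma}
\label{l-cons}
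The bounds \eqref{cons} hold.
\end{lemma}

\begin{proof}
The first one holds because $\rho'$ is bounded. By Taylor's formula,
$(\Delta_Nu)(x)=KV'(u_x)+O(K^2/N^2)$. Expanding $h_x$ about the
constant profile $\alpha=u_x$, we also find
\[
h_x(u)=-V'(\alpha)+\frac{\sqrt K}N\,\rho'(x_1\sqrt K/N)
\sum_{z\in\Lambda}z_1\,\partial_zh_0(\alpha)+O(K/N^2).
\]
This is enough if $d=1$. If $d=2$, the sum over $z$ vanishes by the
reflection symmetry.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-op}]
Let $\sA_K=\partial_\vartheta^2-V''(\rho)$. By \eqref{energy}, the
second derivative of $q(\rho)$ is $q''(q^2-\epsilon^2)+q(q')^2$,
evaluated at $\rho$. Together with the derivative of
$\rho''=V'(\rho)$, this gives
\begin{equation}
\label{modes}
\sA_K\,\rho'=0,\qquad \sA_K\,q(\rho)=-\epsilon^2q''(\rho).
\end{equation}
When $\rho'$ and $q(\rho)$ are sampled at the points $x_1\sqrt K/N$,
the operator $\AN$ acts on them as $K\sA_K$, up to a uniform error
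$O(K^2/N^2)$.

(a) Let $w=q(u)+K^{-2}$. Since $-V''\le Cq$, \eqref{modes} and
\eqref{energy} show that, for large $N$,
\[
\AN w\le C\big\{K^{-1}q(u)+K\epsilon^2+K^2N^{-2}\big\}\le w .
\]
The off-diagonal entries of $\AN$ are nonnegative, so its largest
eigenvalue $\lambda$ has a nonnegative eigenvector. As $w>0$, pairing
the inequality with this eigenvector gives $\lambda\le1$.

(b) Let $\psi=[\rho'-q(\rho)]/2$ and
$\be_N(x)=\psi(x_1\sqrt K/N)/\|\phi'\|_{L^2(\R)}$. By \eqref{modes},
\[
\|\AN\be_N\|_\infty\le C(K\epsilon^2+K^2N^{-2})\le1/K .
\]
By Lemma \ref{l-ode}, $\psi$, $\psi'$ and $\psi''$ are uniformly
bounded, and $\psi\to\phi'$ pointwise. By \eqref{energy},
$0\le q(\rho)-|\rho'|\le\epsilon$, so that
$\psi=\min\{\rho',0\}+O(\epsilon)$. Thus $\psi$ retains only the
decreasing layer. With $I=[-\sqrt K/2,\sqrt K/2)$,
\[
\int_I\psi^2\,d\vartheta
=\int_{\{q>\epsilon\}}\sqrt{q^2-\epsilon^2}\,d\alpha
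+O(\epsilon\sqrt K)
\longrightarrow\int_{\rho_-}^{\rho_+}q\,d\alpha
=\int_\R(\phi')^2\,d\vartheta .
\]
Pointwise convergence and convergence of the norms imply that
$\psi\mathbf 1_I\to\phi'$ in $L^2(\R)$. Since $\psi'=-q'(\rho)\psi$ and
$\phi''=-q'(\phi)\phi'$, we also get $\psi'\mathbf 1_I\to\phi''$ in
$L^2(\R)$. Passing to step functions and difference quotients changes
these functions by $O(\sqrt K/N)$ on $I$, apart from a bounded change
on a set of length $O(\sqrt K/N)$ at its ends. Both errors vanish in
$L^2$.

(c) Let $w\in L^2(\R)$ be orthogonal to $\sA C^\infty_c(\R)$. Then $w$
is a smooth solution of $w''=V''(\phi)w$, so that $w''$, and hence $w'$,
belong to $L^2(\R)$. The function $\phi'$ solves the same equation. The
Wronskian $w'\phi'-w\phi''$ is constant and integrable, hence zero, and
$w$ is a multiple of $\be$. Thus the closure of $\sA C^\infty_c(\R)$
contains every function orthogonal to $\be$. Taking sums of products
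with smooth functions of $\theta$ completes the proof.
\end{proof}

\end{document}
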